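\documentclass[10pt,reqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{definition}{\bf Definition}[section]
\newtheorem{example}{\bf Example}[section]
\newtheorem{remark}{\bf Remark}[section]
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title{Sobolev regularization of the total variation flow\\ by rough gradient noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
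\maketitle

\noindent\textbf{Abstract.} We study the total variation flow on the torus of dimension $d\geq2$, transported by an incompressible Kraichnan noise of any H\"older exponent $\alpha\in(0,1)$. We prove that the noise removes both the jump part and the Cantor part of the gradient. For every initial condition in $L^2$ the solution belongs to $W^{1,1}$ at almost every time, and it is the unique such solution of the It\^o equation, with the sign of the gradient taken pointwise. We also show that it becomes constant in finite time with probability one, in every dimension, after a mean time at most logarithmic in the size of the data. Both statements fail without noise.

\section{Introduction of the model}

This paper deals with the equation
\begin{equation}\label{main}
\left\{\begin{array}{l}
dX(t)\in\dv[\sgn(\nabla X(t))]dt+\frac12\sum_iB_i^2X(t)dt+\sum_iB_iX(t)d\beta_i(t)\ \text{ in }(0,T)\times\T,\\[1mm]
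X(0)=x\ \text{ in }\T.
\end{array}\right.
\end{equation}
The space is $\T=\R^d/\Z^d$ with $d\geq2$, and $x\in L^2(\T)$. We set $\sgn(p)=p/|p|$ for $p\neq0$, while $\sgn(0)$ is the closed unit ball. The $\beta_i$, $i\in\mathbb N$, are independent Brownian motions on a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\geq0},\PP)$, and $B_i=b_i\cdot\nabla$ with $b_i$ divergence free.

Equation (\ref{main}) is the It\^o form of the total variation flow carried by the velocity $\sum_ib_i\circ\dot\beta_i$. Munteanu and R\"ockner \cite{MR} proposed it as a model for a diffusing material in a turbulent medium, and pointed to its use in image restoration. The standard white-in-time model of a turbulent velocity is Kraichnan's \cite{Kr,LJR}. Its increments over a distance $\ell$ have size $\ell^\alpha$, with $0<\alpha<1$, and it generates no flow of maps. This is the noise considered here.

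The total variation flow is known for keeping edges. Its solutions lie in $BV$, and jumps of the initial condition can persist for a positive time (see \cite{ACM,GKL} and Example \ref{strip} below). The expression $\sgn(\nabla X)$ then has no pointwise meaning, and the stochastic theory has relied on generalized solutions. Variational inequalities were used for additive noise in \cite{BDR} and for linear multiplicative noise in \cite{BR}. For gradient noise they were used in \cite{MR,CT,To}, under commutation conditions whose model case is a random rigid motion. Gradient noise is also treated in \cite{BBHT} for superlinear potentials, and in \cite{BBT} through an optimal control formulation. A rigid motion only displaces the deterministic solution, so that case says nothing about the effect of turbulence on the flow.

We show that turbulence changes the regularity class of the solutions. For every $\alpha\in(0,1)$ and every $x\in L^2$, the measure $DX(t)$ is absolutely continuous for almost all $t$, and (\ref{main}) is uniquely solvable as an It\^o equation (Theorem \ref{t1}). To our knowledge this is the first regularization by noise result for the total variation flow.

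The closest earlier results concern anomalous regularization by Kraichnan noise. This was discovered in \cite{CM}, developed for passive scalars in \cite{GGM,DGP}, and extended to active scalars in \cite{GLP,LT}. It gives up to $1-\alpha$ derivatives in $L^2$, which is sharp for the passive scalar \cite{DGP}. But the space $B^{1-\alpha}_{2,\infty}$ contains Cantor functions for every $\alpha$, and step functions if $\alpha\geq\frac12$. The full derivative obtained here is thus produced neither by the noise alone nor by the diffusion alone.

The mechanism is the following. A level set of $X$ is wrinkled by the noise, and it is flattened by mean curvature with mobility $1/|\nabla X|$. Neighbouring level sets feel nearly the same noise and stay nearly parallel. They must therefore have nearly the same mobility, so $|\nabla X|$ cannot oscillate across them. Proposition \ref{key} makes this quantitative at scale $\eps$, for slopes below $\eps^{-2\alpha}$. Proposition \ref{steep} shows that larger slopes carry no total variation in the limit. We use the two-point calculus of the Kraichnan model, in the spirit of \cite{DGP}, and a tilt excess in the sense of De Giorgi. Kernels elongated along the singular part of a $BV$ derivative go back to \cite{Bo,Am}.

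Finally, we prove positivity (Theorem \ref{tpos}) and almost sure extinction for all $L^2$ data in all dimensions (Theorem \ref{text}). In \cite{MR}, extinction is obtained for $d\leq2$, and for nonnegative $L^3$ data if $d=3$. Without noise it is false for general $L^2$ data when $d\geq3$. Our proof of this part adapts ideas of \cite{Ro} and \cite{DGP,GLP}. Unlike \cite{MR}, we work with periodic boundary conditions and spatially homogeneous noise. We do not treat boundaries or exponents $\alpha\geq1$.

\section{Preliminaries}

We write $|\cdot|_p$ for the norm of $L^p=L^p(\T)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. The space variable is $\xi$, and $\delta_hf(\xi)=f(\xi+h)-f(\xi)$. The ball of $\R^d$ with centre $y$ and radius $r$ is $\mathbb B_r(y)$, and $\mathbb B_r=\mathbb B_r(0)$. For $n\neq0$, $\Pi_n$ is the orthogonal projection on $n^\perp$.

We fix a smooth radial probability density $\rho$, positive in $\mathbb B_1$ and zero outside, and set $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$. We also fix a smooth radial probability density $\Xi$ on $\R^{d-1}$, compactly supported in the unit ball.

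For $f\in BV(\T)$ let $\phi(f)=|Df|(\T)$, and let $\nabla^af$ be the density of the absolutely continuous part of $Df$. Recall from \cite{AFP} that $|\delta_hf|_1\leq|h|\phi(f)$ and that, as $\eps\to0$,
\begin{equation}\label{bv}
\nabla\rho_\eps*f\to\nabla^af\ \text{ a.e.},\qquad|\nabla\rho_\eps*f|_1\to\phi(f).
\end{equation}
Moreover, $f\in W^{1,1}$ if and only if $\phi(f)=|\nabla^af|_1$.

Our hypothesis on the noise is the following.
\begin{itemize}
\item[\textbf{(H)}] There are $\alpha\in(0,1)$, $c_0>0$ and numbers $q_n=q_{-n}$, $n\in\Z^d\setminus\{0\}$, with
$$c_0|n|^{-d-2\alpha}\leq q_n\leq c_0^{-1}|n|^{-d-2\alpha}.$$
The $b_i$ are the fields $\sqrt{2q_n}\,e\cos(2\pi n\cdot\xi)$ and $\sqrt{2q_n}\,e\sin(2\pi n\cdot\xi)$, where $n$ runs over one element of each pair $\{n,-n\}$ and $e$ over an orthonormal basis of $n^\perp$.
\end{itemize}
Then $\sum_ib_i(\xi+h)\otimes b_i(\xi)=Q(h):=\sum_nq_n\Pi_n\cos(2\pi n\cdot h)$. Put
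$$\mathcal D(h)=Q(0)-Q(h),\qquad\Delta_Q=\sum_iB_i^2=Q(0):\nabla^2.$$
We shall use three properties of $\mathcal D$.
\begin{itemize}
\item[(B1)] $\mathcal D$ is even, symmetric and divergence free, $\sum_i\delta_hb_i\otimes\delta_hb_i=2\mathcal D(h)$, and $|\mathcal D(h)|\leq C|h|^{2\alpha}$. The bound follows from $1-\cos r\leq\min(2,r^2)$.
\item[(B2)] $|\mathcal D(h)-\mathcal D(h')|\leq C|h-h'|^\alpha(|h|+|h'|)^\alpha$. This follows from (B1) and the Cauchy--Schwarz inequality.
\item[(B3)] $e\cdot\mathcal D(h)e\geq c|h|^{2\alpha}$ for $|e|=1$ and $h\in[-\frac12,\frac12]^d$.

Indeed, $e\cdot\mathcal D(h)e=\sum q_n|\Pi_ne|^2(1-\cos2\pi n\cdot h)$. For small $h$ there are at least $c|h|^{-d}$ indices with $\frac14\leq|n||h|\leq\frac12$, $|\Pi_ne|\geq c$ and $|n\cdot h|\geq c$. For the other $h$ we use compactness. The sum does not vanish, because the $n$ not parallel to $e$ generate $\Z^d$.
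\end{itemize}

\begin{definition}\label{d1}
An adapted process $X$ with weakly continuous paths in $L^2$ is a Sobolev solution to (\ref{main}) if:
\begin{itemize}
\item[(i)] $\sup_{t\leq T}\E|X(t)|_2^2<\infty$ and $X\in L^1(\Omega\times(0,T);W^{1,1}(\T))$;
\item[(ii)] there is a progressively measurable field $z$, with $z\in\sgn(\nabla X)$ a.e.\ in $\Omega\times(0,T)\times\T$, such that for all $\varphi\in C^\infty(\T)$, $\PP$-a.s.\ for all $t$,
\begin{equation}\label{weak}
\langle X(t),\varphi\rangle=\langle x,\varphi\rangle-\int_0^t\langle z,\nabla\varphi\rangle ds+\frac12\int_0^t\langle X,\Delta_Q\varphi\rangle ds-\sum_i\int_0^t\langle X,B_i\varphi\rangle d\beta_i.
\end{equation}
\end{itemize}
\end{definition}

\begin{example}\label{strip}
Let $x=1$ for $0<\xi_1<\frac12$ and $x=-1$ for $\frac12<\xi_1<1$. Without noise, the gradient flow of $\phi$ from $x$ is $(1-4t)_+x$, whose gradient is purely singular until extinction. A Sobolev solution would satisfy the variational inequality that characterizes the gradient flow, so there is none. Constant fields $b_i$ only translate this solution.
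\end{example}

Our main result is the following.

\begin{theorem}\label{t1}
Let $d\geq2$ and $T>0$, and assume \textbf{(H)}. For each $x\in L^2$, equation (\ref{main}) has a unique Sobolev solution $X$. It is the limit in $L^1(\Omega\times(0,T)\times\T)$ of the viscous approximations (\ref{visc}) below. If $X^*$ is the solution starting from $x^*\in L^2$, then $\PP$-a.s., for all $t\in[0,T]$ and $1\leq p\leq\infty$,
\begin{equation}\label{est}
|X(t)|_2^2+2\int_0^t|\nabla X(s)|_1ds\leq|x|_2^2,\qquad|X(t)-X^*(t)|_p\leq|x-x^*|_p.
\end{equation}
If $\alpha>\frac12$, there is $p=p(d,\alpha)>1$ such that $\E\int_I|\nabla X|_p^pdt<\infty$ for all $x\in L^\infty$ and all compact intervals $I\subset(0,T)$.
\end{theorem}

\section{The viscous equation and its limit}

For $\lambda\in(0,1]$ consider
\begin{equation}\label{visc}
\begin{aligned}
&dX_\lambda=\dv(z_\lambda+\lambda\nabla X_\lambda)dt+\tfrac12\Delta_QX_\lambda dt+\sum_iB_iX_\lambda d\beta_i,\\
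&z_\lambda\in\sgn(\nabla X_\lambda),\qquad X_\lambda(0)=x.
\end{aligned}
\end{equation}
We write $\dd=|\nabla X_\lambda|+\lambda|\nabla X_\lambda|^2$ and $\mathcal D_\lambda=\mathcal D+2\lambda\,\mathrm{Id}$. From now on $I$ is a compact subinterval of $(0,T)$. Unless otherwise stated, the constants $c,C>0$ depend only on $d,\alpha,c_0,T,I$ and $|x|_2$.

\begin{proposition}\label{pv}
Equation (\ref{visc}) has a unique adapted solution $X_\lambda$ with paths in $C([0,T];L^2)\cap L^2(0,T;H^1)$, and it is a Markov process. If $S\in C^2(\R)$ and $S''$ is bounded, then, in the sense of distributions,
\begin{equation}\label{ren}
dS(X_\lambda)=\big[\dv(S'(X_\lambda)z_\lambda)-S''(X_\lambda)\dd+(\lambda\Delta+\tfrac12\Delta_Q)S(X_\lambda)\big]dt+\sum_iB_iS(X_\lambda)d\beta_i.
\end{equation}
In particular, $\PP$-a.s., for $s\leq t$,
\begin{equation}\label{ent}
\int S(X_\lambda(t))d\xi+\int_s^t\!\!\int S''(X_\lambda)\dd\,d\xi dr=\int S(X_\lambda(s))d\xi.
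\end{equation}
If $S$ is also convex and $X_\lambda^*$ starts from $x^*$, then $\int S(X_\lambda-X_\lambda^*)d\xi$ is $\PP$-a.s.\ nonincreasing in time.
\end{proposition}

\begin{proof}
As in \cite{BR,MR}, replace $\sgn$ by its Yosida approximation $\psi_\delta(p)=p/\max(\delta,|p|)$. Since $\sum_i|B_if|_2^2=-\langle\Delta_Qf,f\rangle$, the resulting equation is monotone and coercive on $H^1$. It has a unique solution $X^\delta$ by \cite[Theorem 4.2.4]{LR}. We have $\langle B_if,f\rangle=0$ and $(\psi_\delta(p)-\psi_{\delta'}(p'))\cdot(p-p')\geq-\delta-\delta'$. Hence It\^o's formula gives
$$|X^\delta(t)-X^{\delta'}(t)|_2^2+2\lambda\int_0^t|\nabla(X^\delta-X^{\delta'})|_2^2ds\leq2(\delta+\delta')t.$$
So $X^\delta$ and $\nabla X^\delta$ converge strongly. By maximal monotonicity, any weak limit of $\psi_\delta(\nabla X^\delta)$ lies in $\sgn(\nabla X_\lambda)$. The same computation gives $L^2$ contraction, hence uniqueness and the Markov property.

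The remaining assertions follow from It\^o's formula for $\int\varphi S(\cdot)d\xi$, applied to $X_\lambda$ and to $X_\lambda-X_\lambda^*$. For $H^1$-valued processes this formula is obtained by mollification in space; see \cite[Appendix]{DHV}.
\end{proof}

Taking $S(r)=r^2$ gives
\begin{equation}\label{en}
|X_\lambda(t)|_2^2+2\int_0^t\!\!\int\dd\,d\xi ds=|x|_2^2.
\end{equation}

For $k>0$ set $\eta_k(r)=k\sqrt{k^2+r^2}-k^2$. Then
$$k(|r|-k)_+\leq\eta_k(r)\leq\min(k|r|,r^2),\qquad|\eta_k'(r)|\leq\min(k,|r|),\qquad\eta_k''(r)=(1+r^2/k^2)^{-3/2}.$$
We measure the misalignment between the flux at $\xi'$ and the gradient at $\xi$ by
$$\ee(\xi,\xi')=\dd(\xi)-z_\lambda(\xi')\cdot\nabla X_\lambda(\xi)\in[0,2\dd(\xi)].$$

\begin{lemma}\label{ltwo}
Let $N(t,\xi,h)=\eta_k(\delta_hX_\lambda(t,\xi))$ and $G\in C_c^\infty((0,T)\times\T\times\R^d)$. With $\int$ denoting integration in $(t,\xi,h)$, we have $\PP$-a.s.
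\begin{equation}\label{two}
\begin{aligned}
&\int G\,\eta_k''(\delta_hX_\lambda)\,[\ee(\xi,\xi+h)+\ee(\xi+h,\xi)]\\
&\quad=\int N\big[\partial_tG+(\lambda\Delta+\tfrac12\Delta_Q)G+\mathcal D_\lambda(h):\nabla_h\otimes(\nabla_h-\nabla_\xi)G\big]-\int\eta_k'(\delta_hX_\lambda)\,\delta_hz_\lambda\cdot\nabla_\xi G\\
&\qquad-\sum_i\int_0^T\Big(\iint N\,(b_i\cdot\nabla_\xi G+\delta_hb_i\cdot\nabla_hG)\,d\xi dh\Big)d\beta_i,
\end{aligned}
\end{equation}
where $\Delta$ and $\Delta_Q$ act on $\xi$. Consequently, if $0<\ell\leq1$ and $\lambda\leq\ell^{2\alpha}$, then
\begin{equation}\label{exc}
\E\int_I\int_{\T}\ell^{-d}\int_{\mathbb B_\ell}\eta_k''(\delta_hX_\lambda)\,[\ee(\xi,\xi+h)+\ee(\xi+h,\xi)]\,dh\,d\xi\,dt\leq Ck\ell^{2\alpha-1}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $h$ and put $p=\nabla X_\lambda(\xi)$, $p'=\nabla X_\lambda(\xi+h)$. The noise coefficients of $\delta_hX_\lambda$ are $b_i(\xi+h)\cdot p'-b_i(\xi)\cdot p$. Their squares sum to $Q(0)(p'-p)\cdot(p'-p)+2\mathcal D(h)p\cdot p'$. Also,
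$$\delta_hz_\lambda\cdot(p'-p)+\lambda|p'-p|^2=\ee(\xi,\xi+h)+\ee(\xi+h,\xi)-2\lambda p\cdot p'.$$
It\^o's formula therefore gives
\begin{align*}
dN={}&\big[\dv_\xi(\eta_k'\delta_hz_\lambda)+(\lambda\Delta+\tfrac12\Delta_Q)N+\eta_k''\big(\mathcal D_\lambda p\cdot p'-\ee(\xi,\xi+h)-\ee(\xi+h,\xi)\big)\big]dt\\
&+\sum_i(b_i\cdot\nabla_\xi N+\delta_hb_i\cdot\nabla_hN)d\beta_i.
\end{align*}
Now $\eta_k''\,p\otimes p'=(\nabla_h-\nabla_\xi)\otimes\nabla_hN$. We integrate by parts, approximating $\mathcal D$ uniformly by its Fourier sums, which are divergence free. This yields (\ref{two}).

For (\ref{exc}) take $G=\omega(t)\ell^{-d}G_0(h/\ell)$, with cutoffs $\omega\geq1_I$ and $G_0\geq1_{\mathbb B_1}$, and take expectations. By (B1), (\ref{en}) and $\int Nd\xi\leq k|h||\nabla X_\lambda|_1$, the right-hand side is at most $C(1+\ell^{2\alpha-2})k\ell$.
\end{proof}

\subsection{Oscillation of the gradient between two scales}

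Let $\varrho=\rho_{1/4}-\rho_{1/2}$ and $\varrho_\eps=\rho_{\eps/4}-\rho_{\eps/2}$. The next proposition is the main estimate of the paper.

\begin{proposition}\label{key}
There is $\gamma=\gamma(d,\alpha)>0$ such that, for $0<\eps\leq1$, $K\geq1$ and $\lambda\leq\eps^{2\alpha}$,
\begin{equation}\label{keyest}
\E\int_I\int_{\T}\min\{|\nabla\varrho_\eps*X_\lambda|,K\}\,d\xi dt\leq C(K\eps^{2\alpha})^\gamma.
\end{equation}
\end{proposition}

We first treat one dyadic range of the local slope $m_\eps(\xi)=\int_{\mathbb B_1}|\nabla X_\lambda(\xi+\eps y)|dy$.

\begin{lemma}\label{ldy}
There is $\gamma_1=\gamma_1(d,\alpha)\in(0,1)$ such that, for $0<\eps\leq1$ and $\lambda\leq\eps^{2\alpha}\leq K$,
\begin{equation}\label{dy}
\E\int_I\int_{\{K/2<m_\eps\leq K\}}|\nabla\varrho_\eps*X_\lambda|\,d\xi dt\leq C(K\eps^{2\alpha})^{\gamma_1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=K\eps^{2\alpha}$ and $k=K\eps$. The left-hand side is bounded by (\ref{en}), so we may assume $\sigma$ small. We use the parameters
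$$R=\sigma^{-\vartheta},\qquad\tau=R^{-\alpha/6},\qquad\kappa=\sigma^{1/5},\qquad\theta=\sigma^{1/2}R^{5\alpha/4}.$$
They will be the aspect ratio of a thin slab, a lower threshold for the slope, an angular resolution, and a threshold for the amplitude of wrinkles.

We write $O^*(g)$ for a quantity bounded by $CR^{C'}g$, where $C'\geq0$ depends only on $d$ and $\alpha$. Finitely many exponents $C'$ occur, and we fix $\vartheta>0$ so small that $R^{C'+2}\leq\sigma^{-1/100}$ for all of them. Note that $\lambda K\leq\sigma$ and $k\eps\leq\sigma$. Also $\eps\leq\sigma^{1/4}$, so $R\eps$ is small.

\medskip\noindent\emph{Step 1. Rescaled layers.}
Let $\omega\in C_c^\infty(0,T)$ satisfy $1_I\leq\omega\leq1$, with support in a compact interval $I'\subset(0,T)$. To each point of $\Omega\times I'\times\T\times\R$, with last coordinates $(t,\xi,u)$, we attach the functions of $y\in\R^d$
$$v(y)=\frac{X_\lambda(t,\xi+\eps y)-u}{k},\qquad\zeta(y)=z_\lambda(t,\xi+\eps y).$$
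They satisfy $\nabla v=\zeta|\nabla v|$. We equip this space with the measure $\mm=\PP\otimes dt\otimes d\xi\otimes\eps^{-1}du$. Let $\mathcal G$ be the set where $t\in I$, $K/2<m_\eps\leq K$, and the mean of $v$ on $\mathbb B_1$ lies in $[-1,1]$. The last condition confines $u$ to an interval of length $2k$. Hence $\mm(\mathcal G)\leq C$, and the left-hand side of (\ref{dy}) equals
\begin{equation}\label{goal}
\frac12\int_{\mathcal G}\Big|\int\varrho\nabla v\,dy\Big|\,d\mm.
\end{equation}

On $\mathcal G$ we have $\int_{\mathbb B_1}|\nabla v|\leq1$, so $\|v\|_{L^{d/(d-1)}(\mathbb B_1)}\leq C(d)$. Define $c_1\in(0,\frac16)$ by $3c_1=\int_{\{y_d>1/2\}}\rho$. Fix $M=M(d)$ so large that, on $\mathcal G$, the set $\{|v|>M\}$ has $\rho\,dy$-measure at most $c_1$ and fills at most half of $\mathbb B_{1/2}$.

Choose a smooth odd $S$ with $1_{[-3M,3M]}\leq S'\leq1_{[-4M,4M]}$, and a smooth $S_0$ with $1_{[-M,M]}\leq S_0\leq1_{[-2M,2M]}$. Set
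$$w=S(v),\qquad a=S'(v),\qquad Z=\{|v|\leq4M\},\qquad\mu=1_Z|\nabla v|\,dy,$$
$$P=\int\rho\nabla w\,dy,\qquad L=\int\rho S_0(v)\,dy,\qquad J=\Big|\int\varrho\nabla w\,dy\Big|.$$
The quantities $w,P,L,J$ are bounded by constants. Let
$$\mathcal U=\{|P|\geq\tau,\ L\geq1-2c_1\}.$$
We have $|P|\leq C\mu(\mathbb B_1)$, and $\int\mu(\mathbb B_1)d\mm\leq C$ by (\ref{en}). Therefore
\begin{equation}\label{mU}
\mm(\mathcal U)\leq C/\tau.
\end{equation}

Define the excess density
$$\mathcal E(y,y')=1_Z(y)1_Z(y')\big[(1-\zeta(y)\cdot\zeta(y'))|\nabla v(y')|+\lambda K|\nabla v(y')|^2\big].$$
The bracket equals $K^{-1}\ee(\xi+\eps y',\xi+\eps y)$, and
$$\eps^{-1}\int1_Z(y)1_Z(y')du\leq CK\eta_k''\big(X_\lambda(\xi+\eps y)-X_\lambda(\xi+\eps y')\big).$$
So (\ref{exc}), with $\ell=r\eps$, gives for each $y_0$ and $1\leq r\leq20R$
\begin{equation}\label{exc2}
\int\!\!\int_{\mathbb B_r(y_0)}[\mathcal E(y_0,y)+\mathcal E(y,y_0)]\,dy\,d\mm\leq Cr^{d-1+2\alpha}\sigma.
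\end{equation}
Write $\mathbb B=\mathbb B_{10R}$. We need a crude excess, a long-range excess and a short-range excess:
$$\Theta=\int_{\mathbb B}\!\int_{\mathbb B}\mathcal E\,dy'dy,\qquad\Theta_1=R^{1-d}\int_{\mathbb B_1}\!\int_{\mathbb B}\mathcal E\,dy'dy,\qquad\Theta_2=R^{1-d}\int_{\mathbb B_{2R}}\!\int_{\mathbb B_2(y')}\mathcal E\,dy\,dy'.$$
By (\ref{exc2}) and (\ref{mU}),
\begin{equation}\label{means}
\int\Theta\,d\mm=O^*(\sigma),\qquad\int_{\mathcal U}\Theta^{1/2}d\mm=O^*(\sigma^{1/2}),\qquad\int\Theta_1d\mm\leq CR^{2\alpha}\sigma.
\end{equation}
The regular set is $\mathcal R=\mathcal U\cap\{\Theta\leq\sigma^{1/2}\}$. Note that $\mm\{\Theta>\sigma^{1/2}\}=O^*(\sigma^{1/2})$.

\medskip\noindent\emph{Step 2. The normal of a layer.}
Let $\nu$ be a unit vector with $\int_{\mathbb B}\zeta d\mu=\nu|\int_{\mathbb B}\zeta d\mu|$. For each $y$,
$$\int_{\mathbb B}(1-\zeta(y)\cdot\zeta)d\mu\geq\max\Big\{\int_{\mathbb B}(1-\nu\cdot\zeta)d\mu,\ \tfrac12\mu(\mathbb B)(1-\nu\cdot\zeta(y))\Big\}.$$
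If $L\geq\frac12$, then $|Z\cap\mathbb B_1|\geq c$. Integrating over $y$ in this set, we get
\begin{equation}\label{tilt}
\int_{\mathbb B}(1-\nu\cdot\zeta)d\mu+\lambda K\int_{Z\cap\mathbb B}|\nabla v|^2dy\leq CR^{d-1}\Theta_1\leq C\Theta.
\end{equation}
On $\mathcal U$ we have $\mu(\mathbb B_1)\geq c\tau$, so integration over $y\in Z\cap\mathbb B$ gives
\begin{equation}\label{flux}
\frac12\int_{Z\cap\mathbb B}|\zeta-\nu|^2dy\leq\int_{Z\cap\mathbb B}(1-\nu\cdot\zeta)dy\leq C\Theta/\tau.
\end{equation}
The measure $\zeta\mu$ is the gradient of $v$ truncated at $\pm4M$. Thus $|\int_{\mathbb B}\zeta d\mu|\leq CR^{d-1}$. With (\ref{tilt}), this shows that on $\mathcal R$
\begin{equation}\label{mass}
\mu(\mathbb B)\leq CR^{d-1},\qquad\int_{\mathbb B}|\zeta-\nu|d\mu\leq CR^{d-1}\Theta_1^{1/2}=O^*(\sigma^{1/4}).
\end{equation}

We claim that
\begin{equation}\label{short}
\int_{\mathcal R}\Theta_2\,d\mm\leq C\sigma/\tau.
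\end{equation}
Fix all variables but $\xi$, and let $g(\xi)=\int_{\mathbb B_2}\mathcal E(y,0)dy$. Then $\Theta_2(\xi)=R^{1-d}\int_{\mathbb B_{2R}}g(\xi+\eps y')dy'$, and so
$$\int1_{\mathcal R}\Theta_2\,d\xi=\int g(\xi)\,R^{1-d}\,|\{y'\in\mathbb B_{2R}:\xi-\eps y'\in\mathcal R\}|\,d\xi.$$
If the last set is not empty, centre the coordinates at one of the corresponding points of $\mathcal R$. The others become points $y\in\mathbb B_{4R}$ with $\mu(\mathbb B_1(y))\geq c\tau$. By Fubini's theorem and (\ref{mass}), their measure is at most $CR^{d-1}/\tau$. Since $\int g\,d\mm\leq C\sigma$ by (\ref{exc2}), the claim follows.

\medskip\noindent\emph{Step 3. Regular layers are almost one-dimensional.}
Take a smooth partition of unity $(\chi_e)$ on the unit sphere, indexed by finitely many unit vectors $e$. We require that $\chi_e$ be supported within distance $\kappa$ of $e$, that the supports have bounded overlap, and that derivatives of order $j\leq2$ be $O(\kappa^{-j})$. Multiply $\chi_e(P/|P|)$ by fixed cutoffs in $|P|/\tau$ and in $L$. We get smooth functions $\chi^e(P,L)\geq0$ that vanish outside $\mathcal U$ and have derivatives $O^*(\kappa^{-j})$. Their sum $\chi$ is at most one, and it equals one if $|P|\geq2\tau$ and $L\geq1-c_1$.

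In this step we work at a point of $\mathcal R$ with $(P,L)\in\operatorname{supp}\chi^e$. We use orthonormal coordinates $y=\bar y+y_de$, with $\bar y\in e^\perp$. By (\ref{mass}), $P=\nu\int\rho a\,d\mu+O^*(\sigma^{1/4})$. Hence
$$|\nu-e|\leq2\kappa,\qquad\int_{\mathbb B}|\zeta-e|d\mu=O^*(\kappa).$$
So $|\nabla_{\bar y}w|$ and $(\partial_dw)_-$ have integral $O^*(\kappa)$ on $\mathcal C=\{|\bar y|<2R,\ |y_d|<2\}$. Let $f_0(y_d)$ be the mean of $w$ over $|\bar y|<2R$, and let $f(r)=\sup_{[-2,r]}f_0$. Then $f$ is bounded, nondecreasing and absolutely continuous, and $0\leq f-f_0\leq\int(f_0')_-$. Poincar\'e's inequality in $\bar y$ gives
\begin{equation}\label{oneD}
\|w-f(y_d)\|_{L^1(\mathcal C)}=O^*(\kappa).
\end{equation}

Let $\psi(r)=\int_{e^\perp}\varrho(\bar y+re)d\bar y$. This function does not depend on $e$, is supported in $[-\frac12,\frac12]$, and has integral zero. Let $\Sigma=\{|\bar y|<R,\ |y_d|<\frac12\}$. Then
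\begin{gather}
J=\Big|\int\psi f'dr\Big|+O^*(\kappa),\label{ca}\\
\mu(\mathbb B_1(\bar y))\geq c\tau\quad\text{for }|\bar y|<R,\label{cb}\\
|\Sigma\cap\{|v|>3M\}|=O^*(\kappa).\label{cc}
\end{gather}
Relation (\ref{ca}) follows from (\ref{oneD}) by integration by parts. In the same way $\int\rho(y'-\bar y)\nabla w(y')dy'=P+O^*(\kappa)$, which gives (\ref{cb}).

For (\ref{cc}), suppose that $f(\frac12)>\frac52M$. By (\ref{oneD}), $S_0(v)$ then vanishes on $\mathbb B_1\cap\{y_d>\frac12\}$ outside a set of measure $O^*(\kappa)$. Hence $L\leq1-3c_1+O^*(\kappa)$, which is impossible on $\mathcal U$. Likewise $f(-\frac12)\geq-\frac52M$. So $|f|\leq\frac52M$ on $[-\frac12,\frac12]$, and (\ref{oneD}) gives (\ref{cc}).

We now define, on the whole space, the amplitude of the wrinkles of wavelength $R$:
$$A_e=\int\varphi_ew\,dy,\qquad\varphi_e=R^{3-d}\partial_1^3\Phi,\qquad\Phi(y)=\Xi(\bar y/R)\psi(y_d).$$
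Here $\partial_1$ is a fixed unit derivative along $e^\perp$. The kernel $\varphi_e$ vanishes outside $\Sigma$, and $|\varphi_e|\leq CR^{-d}$, $|\nabla_{\bar y}\varphi_e|\leq CR^{-d-1}$.

Put $s=\nu_1/\nu_d=O(\kappa)$. The derivative $\partial_1-s\partial_d$ is orthogonal to $\nu$, and
$$\partial_1^3=(\partial_1-s\partial_d)(\partial_1^2+s\partial_1\partial_d+s^2\partial_d^2)+s^3\partial_d^3.$$
We integrate by parts once and use $\kappa R\leq1$ and (\ref{mass}). At the point under consideration this gives
\begin{equation}\label{amp}
|A_e|\leq CR^{1-d}\int_{\mathbb B}|\zeta-\nu|d\mu+C\kappa^3R^2\leq C\Theta_1^{1/2}+C\sigma^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 4. It\^o's formula for local averages.}
Each component of $V=(A_e,P,L)$ has the form $V_j=\int\varphi_jS_j(v)dy$, where $\varphi_j\in C_c^\infty(\mathbb B)$ and $S_j$ is either $S$ or $S_0$. For fixed $(\xi,u)$, relation (\ref{ren}) gives
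$$dV_j=\frac{F_j}{k\eps}dt+\frac12\Delta_QV_j\,dt-\frac1\eps\sum_i\Big(\int S_j(v)\,b_i(\xi+\eps y)\cdot\nabla\varphi_j\,dy\Big)d\beta_i,$$
where
$$F_j=-\int S_j'(v)(\zeta-\nu)\cdot\nabla\varphi_j-\int\varphi_jS_j''(v)\big[(1-\nu\cdot\zeta)|\nabla v|+\lambda K|\nabla v|^2\big]+\lambda K\int S_j(v)\Delta\varphi_j.$$
The two terms containing $\nu$ cancel by integration by parts, so $F_j$ does not depend on $\nu$. By (\ref{tilt}) and (\ref{flux}), on $\mathcal U$,
\begin{equation}\label{drift}
F_j=-\int S_j'(v)(\zeta-\nu)\cdot\nabla\varphi_j\,dy+O^*(\Theta+\sigma)=O^*(\Theta^{1/2}+\Theta+\sigma).
\end{equation}

Take $H\in C_c^\infty(\R)$ with $H''=1$ on $[-1,1]$, and set
$$\Psi_e(V)=\chi^e(P,L)\,\theta^2H(A_e/\theta).$$
Apply It\^o's formula to $\omega(t)\Psi_e(V)$, take expectations, and integrate in $\xi$ and $u$. We integrate the term with $\Delta_Q$ by parts in $\xi$, using $\nabla_\xi V_j=-\eps^{-1}\int S_j(v)\nabla\varphi_j\,dy$. It combines with the quadratic variation and turns the kernel $Q$ into $Q-Q(0)=-\mathcal D$. Since $k\eps\cdot\eps^{2\alpha-2}=\sigma$, we obtain
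\begin{equation}\label{ito}
\sum_e\int\Big[k\eps\,\omega'\Psi_e+\omega\,\nabla\Psi_e\cdot F+\frac\sigma2\,\omega\,\nabla^2\Psi_e:\Gamma\Big]d\mm=0,
\end{equation}
where
$$\Gamma_{jl}=-\eps^{-2\alpha}\iint S_j(v(y))S_l(v(y'))\,\nabla\varphi_j(y)\cdot\mathcal D(\eps(y-y'))\nabla\varphi_l(y')\,dy\,dy'=O^*(1).$$
All integrands vanish outside $\mathcal U$, and they are integrable by (\ref{mU}), (\ref{means}) and (\ref{drift}). The entries $F_A$ and $\Gamma_{AA}$ that belong to $A_e$ need sharper bounds. In the next two steps we work again at a point as in Step 3.

\medskip\noindent\emph{Step 5. The drift of the amplitude.}
We show that
\begin{equation}\label{FA}
|F_A|\leq CR^{-2}(\Theta_2/\tau)^{1/2}+O^*(\Theta+\sigma+\kappa\Theta^{1/2}).
\end{equation}
For $|\bar y|<R$ let $\bar\zeta(\bar y)$ be the $\mu$-average of $\zeta$ on $\mathbb B_1(\bar y)$. By (\ref{tilt}) and (\ref{cb}), both $1-\nu\cdot\bar\zeta$ and $|\bar\zeta-\nu|^2$ are $O^*(\Theta)$. Since $\int\psi=0$, we have $\int\nabla\varphi_e\,dy_d=0$. Using (\ref{cc}), we get
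$$\int a(\bar\zeta-\nu)\cdot\nabla\varphi_e=\int(a-1)(\bar\zeta-\nu)\cdot\nabla\varphi_e=O^*(\kappa\Theta^{1/2}).$$
In view of (\ref{drift}), it remains to bound $\int a(\zeta-\bar\zeta)\cdot\nabla\varphi_e$. For the normal component,
$$|e\cdot(\zeta-\bar\zeta)|\leq(1-\nu\cdot\zeta)+(1-\nu\cdot\bar\zeta)+2\kappa|\zeta-\bar\zeta|.$$
By (\ref{flux}), it contributes $O^*(\Theta+\kappa\Theta^{1/2})$. For the lateral components, Jensen's inequality and (\ref{cb}) give
$$|\zeta(y)-\bar\zeta(\bar y)|^2\leq\frac C\tau\int_{\mathbb B_1(\bar y)}\mathcal E(y,y')dy',\qquad y\in Z\cap\Sigma.$$
They contribute at most $CR^{-d-1}\int_{Z\cap\Sigma}|\zeta-\bar\zeta|\leq CR^{-2}(\Theta_2/\tau)^{1/2}$. This proves (\ref{FA}).

\medskip\noindent\emph{Step 6. The variance of the amplitude.}
We show that
\begin{equation}\label{GA}
cR^{2\alpha-2}J^2-CR^{-2}\leq\Gamma_{AA}\leq CR^{2\alpha-2}.
\end{equation}
By (\ref{oneD}), replacing $w$ by $f(y_d)$ changes $\Gamma_{AA}$ by $O^*(\kappa)\leq CR^{-2}$. Integration in $y_1$ shows that $\int f(y_d)\nabla\varphi_e\,dy=0$. We may therefore replace $-\mathcal D$ by $Q$. After an integration by parts the expression becomes
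$$\eps^{-2\alpha}\sum_i\Big(\int f'(y_d)\varphi_e(y)\,e\cdot b_i(\xi+\eps y)\,dy\Big)^2.$$
Now replace $b_i(\xi+\eps y)$ by $b_i(\xi+\eps\bar y)$. By (B1) and Minkowski's inequality, the square root of the expression changes by at most $C\int f'|\varphi_e|\leq C/R$. The new expression is $\eps^{-2\alpha}R^{-2}(\int\psi f')^2$ times
$$\sum_i\Big(\int_{e^\perp}\partial_1^3\Xi(\bar y)\,e\cdot b_i(\xi+R\eps\bar y)\,d\bar y\Big)^2=\sum_nq_n|\Pi_ne|^2\,\big|\widehat{\partial_1^3\Xi}(R\eps\Pi_en)\big|^2.$$
This sum is at most $C(R\eps)^{2\alpha}$, by (B1) and $\int\partial_1^3\Xi=0$. For a lower bound, fix a nonzero point of the first coordinate axis at which $\widehat\Xi\neq0$. Keep only those $n$ for which $R\eps n$ lies in a small fixed ball around this point. There are at least $c(R\eps)^{-d}$ of them, and each contributes at least $c(R\eps)^{d+2\alpha}$. So the sum is at least $c(R\eps)^{2\alpha}$. Together with (\ref{ca}), this proves (\ref{GA}).

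\medskip\noindent\emph{Step 7. The balance.}
We estimate the terms of (\ref{ito}), using (\ref{mU}), (\ref{means}) and the bounded overlap of the cutoffs.
\begin{itemize}
\item The term with $\omega'$ is $O^*(k\eps\theta^2)=O^*(\sigma^2)$.
\item The drift terms in which $\chi^e$ is differentiated are $O^*(\theta^2\kappa^{-1}\sigma^{1/2})=O^*(\sigma^{13/10})$, by (\ref{drift}).
\item The second order terms in which $\chi^e$ is differentiated are $O^*(\sigma\theta/\kappa+\sigma\theta^2/\kappa^2)=O^*(\sigma^{13/10})$.
\end{itemize}
There remain $\omega\chi^e\theta H'F_A$ and $\frac\sigma2\omega\chi^eH''\Gamma_{AA}$. On $\mathcal U\setminus\mathcal R$ we have $\Theta^{1/2}\leq\sigma^{-1/4}\Theta$, so their integrals over this set are $O^*(\sigma^{5/4})$ and $O^*(\sigma^{3/2})$.

On $\mathcal R$, by (\ref{FA}), (\ref{short}) and (\ref{mU}), the first term contributes at most
$$C\theta R^{-2}\tau^{-3/2}\sigma^{1/2}+O^*(\sigma^{6/5})=C\sigma R^{2\alpha-2}R^{-\alpha/2}+O^*(\sigma^{6/5})$$
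in absolute value. For the second, (\ref{amp}) shows that $|A_e|>\theta$ implies $\Theta_1\geq c\theta^2$. Hence (\ref{GA}) gives, on $\mathcal R$,
$$\chi^eH''(A_e/\theta)\Gamma_{AA}\geq\chi^eR^{2\alpha-2}\big(cJ^2-CR^{-2\alpha}-C1_{\{\Theta_1\geq c\theta^2\}}\big).$$
By (\ref{means}), $\mm\{\Theta_1\geq c\theta^2\}\leq CR^{-\alpha/2}$. Dividing (\ref{ito}) by $\sigma R^{2\alpha-2}$, we conclude that
\begin{equation}\label{Jsmall}
\int_{\mathcal R}\omega\chi J^2\,d\mm\leq CR^{-\alpha/2}.
\end{equation}

\medskip\noindent\emph{Step 8. Removing the truncation.}
On $\mathcal G$ we have $L\geq1-c_1$. Integration by parts and the bound on $v$ in $L^{d/(d-1)}(\mathbb B_1)$ give
$$\Big|\int\varrho\nabla v\,dy\Big|\leq J+C\,|\mathbb B_{1/2}\cap\{|v|>3M\}|^{1/d}\leq C.$$
We split (\ref{goal}) into three parts. The part where $\Theta>\sigma^{1/2}$ is $O^*(\sigma^{1/2})$.

The part where $\Theta\leq\sigma^{1/2}$ and $|P|\geq2\tau$ lies in $\mathcal R\cap\{\omega\chi=1\}$. By (\ref{Jsmall}) and (\ref{cc}), it is at most $CR^{-\alpha/4}+O^*(\kappa)^{1/d}$.

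Finally, let $\Theta\leq\sigma^{1/2}$ and $|P|<2\tau$. By (\ref{tilt}), $\int\rho|\nabla w|\leq\nu\cdot P+C\Theta\leq C\tau$. Thus $\int_{\mathbb B_{1/2}}|\nabla w|\leq C\tau$ and $J\leq C\tau$. Since $|w|\leq M$ on half of $\mathbb B_{1/2}$, Poincar\'e's inequality gives $|\mathbb B_{1/2}\cap\{|v|>3M\}|\leq C\tau$. This part is at most $C\tau^{1/d}$.

Each of the three bounds is at most a constant times a positive power of $\sigma$, and (\ref{dy}) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We may assume $\sigma=K\eps^{2\alpha}\leq1$. Let $K_1=K\sigma^{-1/2}$. By (\ref{en}), the set $\{m_\eps>K_1\}$ contributes at most $CK/K_1=C\sigma^{1/2}$. Since $|\nabla\varrho_\eps*X_\lambda|\leq Cm_\eps$, the set $\{m_\eps\leq\eps^{2\alpha}\}$ contributes at most $C\sigma$. On the rest we sum (\ref{dy}) over the levels $2^{-j}K_1\geq\eps^{2\alpha}$, $j\geq0$, and get $C\sigma^{\gamma_1/2}$.
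\end{proof}

\subsection{Steep layers carry no total variation}

Proposition \ref{key} is useful only for slopes much smaller than $\eps^{-2\alpha}$. We now deal with the others.

\begin{proposition}\label{steep}
Let $X$ be a limit in law of $X_\lambda$ in $L^1((0,T)\times\T)$, along a sequence $\lambda\to0$. Then, for every $s>0$,
$$\lim_{\eps\to0}\E\int_I\int_{\T}\big(|\nabla\rho_\eps*X|-s\eps^{-2\alpha}\big)_+d\xi dt=0.$$
\end{proposition}

\begin{proof}
By (\ref{en}), $|X(t)|_2\leq|x|_2$ for a.e.\ $t$ and $\int_0^T\phi(X)dt\leq|x|_2^2$, almost surely. We regard $DX$ as a finite measure on $(0,T)\times\T$. Set
$$k=s\eps^{1-2\alpha},\qquad N_\eps(h)=\frac{\eta_k(\delta_{\eps h}X)}{k\eps}\geq\big(\eps^{-1}|\delta_{\eps h}X|-s\eps^{-2\alpha}\big)_+.$$
We have $|\nabla\rho_\eps*X|\leq\eps^{-1}\int|\nabla\rho(h)||\delta_{\eps h}X|dh$ and $\int_I\int N_\eps(h)\leq|h||x|_2^2$. Since $s$ is arbitrary, it suffices to prove, for each fixed $h_0\in\mathbb B_1$, that
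\begin{equation}\label{aim}
\int_I\int_{\T}N_\eps(h_0)\,d\xi dt\to0\quad\text{in probability.}
\end{equation}

\noindent\emph{Step 1. A bound from the two-point identity.}
Let $G\in C_c^\infty((0,T)\times\T\times\R^d)$ be deterministic, with $\sup_{t,\xi}\int|G|dh\leq1$. Define
$$\mathcal I_\eps(G)=\eps^{-2\alpha}\int N_\eps(h)\,\mathcal D(\eps h):\nabla_h^2G\,dh\,d\xi\,dt.$$
We claim that
\begin{equation}\label{Ib}
\lim_{\eps\to0}\E\big(s|\mathcal I_\eps(G)|-3|x|_2^2\big)_+=0.
\end{equation}
Apply (\ref{two}) to $\eps^{-d}G(t,\xi,h/\eps)$. For small $\eps$ we have $\sup_{t,\xi}\int|G(t,\xi-\eps h,h)|dh\leq2$. By (\ref{en}), the left-hand side is then at most $3|x|_2^2$ in absolute value. The term containing $\mathcal D:\nabla_h^2$ is $s\mathcal I_\eps(G)$, computed for $X_\lambda$.

Let $C_G$ denote constants depending on $G$. Let $n_\eps(t)$ and $n_\eps'(t)$ be the suprema, over $|h|\leq C_G\eps$, of $|\eta_k(\delta_hX_\lambda(t))|_1$ and $|\delta_hX_\lambda(t)|_1$. The other Lebesgue integrals in (\ref{two}) are bounded by
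$$C_G\int_0^T\big[(1+\eps^{2\alpha-1}+\lambda\eps^{-2})n_\eps+n_\eps'\big]dt.$$
By (B1), the stochastic integral has second moment at most $C_G\eps^{2\alpha-2}\E\int_0^Tn_\eps^2dt$.

For fixed $\eps$ these functionals are bounded and $L^1$-continuous on bounded subsets of $L^\infty(0,T;L^2)$. We may therefore let $\lambda\to0$ and compute them for $X$. Then $n_\eps'\leq C_G\eps\phi(X)$ and $n_\eps\leq C_Gs\eps^{2-2\alpha}\phi(X)$, so the first bound tends to zero with $\eps$. Moreover,
$$\eps^{2\alpha-2}n_\eps^2\leq C_Gs\,\phi(X)\sup_{|h|\leq C_G\eps}|\delta_hX|_2^2.$$
So the second bound tends to zero by dominated convergence. This proves (\ref{Ib}).

\medskip\noindent\emph{Step 2. Elongated test functions.}
Call a \emph{frame} a finite deterministic family of unit vectors $e_j$ and nonnegative functions $\chi_j\in C_c^\infty((0,T)\times\T)$ with $1_{I\times\T}\leq\sum_j\chi_j\leq1$. Its tilt is the random variable
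$$\mathfrak t=\sum_j\int\chi_j\,d|\Pi_{e_j}DX|.$$
For each realization there are frames of arbitrarily small tilt. To see this, approximate the polar vector $dDX/d|DX|$ uniformly by a Borel map with finitely many values $e_j$. Then approximate the indicators of its level sets in $L^1(|DX|)$ by a smooth partition of unity, and multiply by a cutoff in time. By separability, the frames can be taken from one fixed countable collection.

Fix a frame, $\delta\in(0,1)$ and $R\geq1$. Below, $o(1)$ tends to zero with $\eps$, uniformly on $\Omega$, when these data are fixed. For bounded $h,h'$,
\begin{equation}\label{lip}
\iint\chi_j|N_\eps(h)-N_\eps(h')|\,d\xi dt\leq\int(\chi_j+o(1))\,d|(h-h')\cdot DX|.
\end{equation}
Let $F_j(r)=\iint\chi_jN_\eps(re_j)\,d\xi dt\geq0$ for $|r|\leq2$. Then $F_j(0)=0$. By (\ref{lip}), the Lipschitz constants of the $F_j$ have sum at most $C$ for small $\eps$.

Put $r_j=|h_0\cdot e_j|$, and let $\psi_j$ be the function $(r_j-|r|)_+$ mollified at scale $\delta$. Then $\int\psi_j\leq1$, and $\psi_j''$ is the mollification of two unit masses at $\pm r_j$ and a mass $-2$ at $0$. We choose
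$$G=\sum_j\chi_j(t,\xi)G_j(h),\qquad G_j(h)=R^{1-d}\,\Xi(\Pi_{e_j}h/R)\,\psi_j(h\cdot e_j).$$
Each lateral derivative of $G_j$ gives a factor $1/R$. By (B2), $\mathcal D(\eps h)=\mathcal D(\eps\Pi_{e_j}h)+O(\eps^{2\alpha}R^\alpha)$ on the support of $G_j$. Therefore
$$(R\eps)^{-2\alpha}\int_{e_j^\perp}\mathcal D(\eps(\bar h+re_j)):\nabla^2G_j(\bar h+re_j)\,d\bar h=d_j\psi_j''(r)+O(C_\delta R^{-\alpha}),$$
where $d_j=(R\eps)^{-2\alpha}\int_{e_j^\perp}\Xi(\bar h)\,e_j\cdot\mathcal D(R\eps\bar h)e_j\,d\bar h$. By (B1) and (B3), $c\leq d_j\leq C$ for small $\eps$.

In the $j$-th term of $\mathcal I_\eps(G)$ we replace $N_\eps(h)$ by $N_\eps((h\cdot e_j)e_j)$, using (\ref{lip}). This gives
$$\Big|R^{-2\alpha}\mathcal I_\eps(G)-\sum_jd_j\big(F_j(r_j)+F_j(-r_j)\big)\Big|\leq C\delta+C_\delta(R^{-\alpha}+R\mathfrak t)+o(1).$$
Also $\int_I\int N_\eps(h_0)\leq\sum_jF_j(h_0\cdot e_j)+\mathfrak t+o(1)$. Hence
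$$\int_I\int N_\eps(h_0)\leq CR^{-2\alpha}|\mathcal I_\eps(G)|+C\delta+C_\delta(R^{-\alpha}+R\mathfrak t)+o(1),$$
with $C$ and $C_\delta$ independent of $R$ and of the frame.

Given $\delta$, choose $R$ so that $C_\delta R^{-\alpha}+R^{-2\alpha}(3|x|_2^2+1)/s\leq\delta$. Next choose finitely many frames such that, with probability at least $1-\delta$, one of them has $C_\delta R\mathfrak t\leq\delta$. Applying (\ref{Ib}) to each of them, we get
$$\limsup_{\eps\to0}\PP\Big[\int_I\int N_\eps(h_0)>C\delta\Big]\leq\delta.$$
This proves (\ref{aim}).
\end{proof}

\subsection{Proof of the main existence and uniqueness result}

\noindent\textit{Proof of Theorem \ref{t1}.}

\medskip\noindent\textbf{\textit{Regularity of the limits.}}
By (\ref{en}), the $X_\lambda$ lie in a fixed bounded subset of $L^\infty(0,T;L^2)$ and satisfy $\int_0^T\phi(X_\lambda)dt\leq|x|_2^2$. By the equation and Kolmogorov's criterion, their norms in $C^{1/4}([0,T];H^{-2})$ have bounded moments. The Arzel\`a--Ascoli theorem and the inequality $|f-\rho_\eps*f|_1\leq\eps\phi(f)$ show that their laws are tight in
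$$\mathcal X=L^1((0,T)\times\T)\cap C([0,T];H^{-3}).$$
The $z_\lambda$ lie in the unit ball of $L^\infty$, which is weak-$*$ compact and metrizable.

Let $(X,z,\beta)$ be a limit in law of $(X_\lambda,z_\lambda,\beta)$ as $\lambda\to0$. Equation (\ref{weak}) is linear in $(X,z)$. By the usual identification of martingales it holds in the limit, for the filtration generated by $X$, $\int_0^\cdot z\,ds$ and $\beta$. The paths of $X$ are bounded in $L^2$, hence weakly continuous, and $\int_0^T\phi(X)dt\leq|x|_2^2$.

Estimate (\ref{keyest}) passes to $X$ for every $\eps\in(0,1]$. We sum it over dyadic scales, using the subadditivity of $\min\{\cdot,K\}$ and (\ref{bv}). For $K\geq1$ and $\eps\leq\frac12$ we obtain
\begin{equation}\label{sum}
\E\int_I\int\min\{|\nabla^aX-\nabla\rho_\eps*X|,K\}\,d\xi dt\leq C(K\eps^{2\alpha})^\gamma.
\end{equation}
Now
$$|\nabla\rho_\eps*X|\leq|\nabla^aX|+\min\{|\nabla^aX-\nabla\rho_\eps*X|,K\}+(|\nabla\rho_\eps*X|-K)_+.$$
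Take $K=s\eps^{-2\alpha}$ and let $\eps\to0$. By (\ref{bv}), (\ref{sum}) and Proposition \ref{steep},
$$\E\int_I\phi(X)dt\leq\E\int_I|\nabla^aX|_1dt+Cs^\gamma.$$
Since $s$ and $I$ are arbitrary, $X(t)\in W^{1,1}$ for a.e.\ $t$, almost surely.

It remains to identify $z$. Let $\mathcal P_\ell f=-\int\nabla\rho_\ell(h)\eta_k'(\delta_hf)dh$, with $k=\ell^{1-\alpha}$. This map is bounded and Lipschitz on $L^1$. For $f\in W^{1,1}$,
$$\mathcal P_\ell f(\xi)=\int\rho_\ell(h)\,\eta_k''(\delta_hf(\xi))\,\nabla f(\xi+h)\,dh.$$
Hence $|\mathcal P_\ell X_\lambda|-z_\lambda\cdot\mathcal P_\ell X_\lambda\leq\int\rho_\ell(h)\eta_k''(\delta_hX_\lambda)\ee(\xi+h,\xi)dh$. Letting $\lambda\to0$ in (\ref{exc}), we get
\begin{equation}\label{ident}
\E\int_I\int\big(|\mathcal P_\ell X|-z\cdot\mathcal P_\ell X\big)d\xi dt\leq C\ell^\alpha.
\end{equation}
For $f\in W^{1,1}$ and $|h|\leq\ell$ we have $|\delta_hf|_1/k\leq\ell^\alpha|\nabla f|_1$. So $\eta_k''(\delta_hf)\to1$ in measure, uniformly in such $h$, and $\mathcal P_\ell f\to\nabla f$ in $L^1$. Also $|\mathcal P_\ell f|_1\leq|\nabla f|_1$. Letting $\ell\to0$ in (\ref{ident}) gives $z\cdot\nabla X=|\nabla X|$ a.e. Thus every limit in law is a Sobolev solution on its own stochastic basis.

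\medskip\noindent\textbf{\textit{Uniqueness.}}
Let $(X,z)$ and $(X^*,z^*)$ be Sobolev solutions with the same noise and the same initial condition. Put $Y=X-X^*$ and $\zeta=z-z^*$. It\^o's formula for $|Y|_2^2$ is not available, so we use the equation for the energy spectrum, as in \cite{BFM,Ga}.

Let $c_{nm}=4\pi^2q_{n-m}|\Pi_{n-m}n|^2=c_{mn}$ for $n\neq m$. For bounded sequences set $(\mathcal Aa)_n=\sum_{m\neq n}c_{nm}(a_n-a_m)$. Fix $t$ and put $a_n=\int_0^t\E|\widehat Y_n(s)|^2ds$, so that $a\geq0$ and $a\in\ell^1(\Z^d)$. It\^o's formula for $|\widehat Y_n|^2$ gives $\mathcal Aa=\widehat f$, where
$$f(h)=-\E\langle Y(t),Y(t,\cdot+h)\rangle-\E\int_0^t\langle\zeta,\nabla Y(\cdot+h)+\nabla Y(\cdot-h)\rangle ds.$$
The function $f$ is continuous, because $\nabla Y$ is integrable. This is where the Sobolev regularity is used. We claim that $f(0)\geq0$. Since $\zeta\cdot\nabla Y\geq0$, the claim gives $Y(t)=0$.

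For trigonometric polynomials $F$ we have
$$\int_{\T}\mathcal D\nabla F\cdot\overline{\nabla F}\,dh=\frac12\sum_{n\neq m}c_{nm}|\widehat F_n-\widehat F_m|^2.$$
This form comes from the symmetric operator $-\mathcal D:\nabla^2$, so it is closable. The two expressions show that its closure is a Dirichlet form both on $L^2(\T)$ and on $\ell^2(\Z^d)$, since the closure of a Markovian form is Markovian \cite[Theorem 3.1.1]{FOT}. Its normalized resolvent $\mathcal J_\eps$ is therefore a contraction both of $L^\infty(\T)$ and of $\ell^1(\Z^d)$. For $g\in\ell^2$, testing with a single mode shows that $(1+\eps\mathcal A)\mathcal J_\eps g=g$ pointwise.

It follows that $a-\mathcal J_\eps(a+\eps\widehat f)$ is a real sequence that tends to zero at infinity and is annihilated by $1+\eps\mathcal A$. It can have neither a positive maximum nor a negative minimum, so it vanishes. Thus $\eps\mathcal J_\eps\widehat f=a-\mathcal J_\eps a$ is summable and has a nonnegative sum. In other words, $\mathcal J_\eps f$ is continuous and $\mathcal J_\eps f(0)\geq0$.

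For trigonometric polynomials, $|\mathcal J_\eps F-F|_\infty\leq\eps|\mathcal D:\nabla^2F|_\infty$. By density and contractivity, $\mathcal J_\eps f\to f$ uniformly. This proves the claim.

\medskip\noindent\textbf{\textit{Existence.}}
Take two sequences $\lambda,\lambda'\to0$, and apply the first part to $(X_\lambda,z_\lambda,X_{\lambda'},z_{\lambda'},\beta)$. Every limit in law consists of two Sobolev solutions with the same noise, and these coincide. By the Gy\"ongy--Krylov lemma \cite[Lemma 1.1]{GK}, $X_\lambda$ converges in probability in $\mathcal X$, on the original space, to an adapted process $X$. By (\ref{en}), it also converges in $L^1(\Omega\times(0,T)\times\T)$.

Property (i) of Definition \ref{d1} depends only on the law of $X$, so it holds. Let $z$ be a weak limit point of $z_\lambda$ in $L^2(\Omega\times(0,T)\times\T)$. Then $z$ is progressively measurable, $|z|\leq1$, and (\ref{weak}) and (\ref{ident}) hold. Hence $X$ is a Sobolev solution. The bounds (\ref{est}) follow from Proposition \ref{pv}, by convex approximation of $|r|^p$ and lower semicontinuity.

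Finally, let $\alpha>\frac12$ and $x\in L^\infty$. By (\ref{est}) with $x^*=0$, we have $|\nabla\rho_\eps*X|\leq C_1/\eps$ for some $C_1\geq1$ depending on $|x|_\infty$. Taking $K=C_1/\eps$ in (\ref{sum}) gives, for large $K$,
$$\E\int_I|\{|\nabla X|>2K\}|\,dt\leq C(|x|_\infty)K^{-1-(2\alpha-1)\gamma}.$$
The last assertion follows for every $p<1+(2\alpha-1)\gamma$. \qed

\subsection{Positivity of the solution}

When $X$ describes a density, it should keep its sign. This is a consequence of the comparison principle.

\begin{theorem}\label{tpos}
In Theorem \ref{t1}, let $x\geq x^*$. Then $\PP$-a.s.\ $X(t)\geq X^*(t)$ for all $t$. In particular, $x\geq0$ implies $X\geq0$.
\end{theorem}

\begin{proof}
Use the last assertion of Proposition \ref{pv}, with a convex $S$ that vanishes on $[0,\infty)$ and is positive elsewhere. It gives $X_\lambda\geq X_\lambda^*$, and we let $\lambda\to0$.
\end{proof}

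\subsection{Finite time extinction}

By uniqueness, the solution is defined for all $t\geq0$. It conserves the mean $\bar x=\int x\,d\xi$, so the extinction time is
$$\tau_x=\inf\{t\geq0:\ X(s)=\bar x\ \text{ for all }s\geq t\}.$$
In this subsection the constants do not depend on $x$, $T$ or $\lambda$.

\begin{theorem}\label{text}
There are $c,C,t_0>0$, depending only on $d,\alpha,c_0$, such that for every $x\in L^2$
$$\PP[\tau_x>t]\leq C|x-\bar x|_1\,e^{-ct},\qquad t\geq t_0.$$
In particular, $\PP[\tau_x<\infty]=1$ and $\E\tau_x\leq C\log(2+|x-\bar x|_1)$.
\end{theorem}

\begin{remark}
Without noise the extinction time is homogeneous of degree one in $x$, and it can be infinite. Indeed, $X(t)=\bar x$ gives $x-\bar x=-\dv\int_0^tz\,ds$, hence $|\int_{\mathbb B_r}(x-\bar x)|\leq Ctr^{d-1}$. This fails if $x=|\xi|^{-b}$ near the origin with $1<b<d/2$. Such $x\in L^2$ exist whenever $d\geq3$.
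\end{remark}

We first prove an elliptic estimate. Weighted inequalities were used for this operator in \cite{Ro}.

\begin{lemma}\label{lell}
There is $\theta\in(0,\frac12)$ with the following property. If $g\in H^1(\T)$ and $-\dv(\mathcal D_\lambda\nabla g)=F\in L^\infty$, then
$$\operatorname{ess\,sup}g\leq l+C|F|_\infty(|g|_1/l)^{2\theta}\quad\text{ whenever }l>0,\ l\geq2|g|_1.$$
If moreover $\int g=0$, then $|g|_\infty\leq C|F|_\infty$.
\end{lemma}

\begin{proof}
Choose $r$ with $\frac12+\frac\alpha d<\frac1r<\frac12+\frac1d$, and define $q>2$ by $\frac1q=\frac1r-\frac1d$. Let $f$ have mean zero, or vanish on half of the torus. The Sobolev and H\"older inequalities and (B3) give
$$|f|_q^2\leq C|\nabla f|_r^2\leq C\int\mathcal D\nabla f\cdot\nabla f.$$
Let $m(l)=|\{g>l\}|$ and test the equation with $(g-l)_+$. For $l'>l\geq2|g|_1$ we get
$$m(l')\leq\big(C|F|_\infty/(l'-l)\big)^q\,m(l)^{q-1}.$$
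Stampacchia's iteration \cite[Lemme 4.1]{St} yields $g\leq l+C|F|_\infty m(l)^{1-2/q}$. This is the first assertion, with $\theta=\frac12-\frac1q$. If $\int g=0$, testing with $g$ gives $|g|_q\leq C|F|_\infty$. We then apply the first assertion to $\pm g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{text}]
We may assume $\bar x=0$. Let $Y=S(X_\lambda)$, with $S'$ and $S''$ bounded, and put
$$g(h)=\E\int_0^t\langle Y,Y(\cdot+h)\rangle ds.$$
Since $Y$ is square integrable with values in $H^1$, we have $g\in C^2(\T)$. Apply It\^o's formula to $\langle Y,\varphi*Y\rangle$ for smooth $\varphi$, using (\ref{ren}). Writing $Y^h=Y(\cdot+h)+Y(\cdot-h)$, we find that $-\dv(\mathcal D_\lambda\nabla g)=F$, where
\begin{equation}\label{F}
F(h)=-\Big[\E\langle Y,Y(\cdot+h)\rangle\Big]_0^t-\E\int_0^t\Big(\langle S'(X_\lambda)z_\lambda,\nabla Y^h\rangle+\langle S''(X_\lambda)\dd,Y^h\rangle\Big)ds.
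\end{equation}

\noindent\emph{Decay.} Take $S(r)=r$. Then $\int g=0$, and $|F|_\infty\leq3|x|_2^2$ by (\ref{en}). Lemma \ref{lell} gives $t\,\E|X_\lambda(t)|_2^2\leq g(0)\leq C|x|_2^2$. By the Markov property,
\begin{equation}\label{decay}
\E|X_\lambda(t)|_2\leq Ce^{-ct}|x|_2.
\end{equation}

\noindent\emph{Gain of integrability.} Let $1\leq p<\infty$, $b\geq|x|_p>0$ and $u=b^{-p}|x|_p^p\leq1$. Take $t=1$ and $S(r)=S_1(r/b)$. Here $S_1$ is smooth with values in $[0,1]$, vanishes on $[-1,1]$, and equals one outside $[-2,2]$.

There is a convex $H$ with $1_{\{b\leq|r|\leq2b\}}\leq H''\leq1$ and $0\leq H(r)\leq C_pb^{2-p}|r|^p$. Applying (\ref{ent}) to it, we get
$$b^{-2}\int_0^1\!\!\int_{\{b\leq|X_\lambda|\leq2b\}}\dd\,d\xi ds\leq C_pu.$$
Also $0\leq Y\leq1$ and $|Y(s)|_1\leq u$, since $|X_\lambda(s)|_p\leq|x|_p$. Hence $|g|_1\leq u^2$, and $|F|_\infty\leq C_pu$ by (\ref{F}). Lemma \ref{lell} with $l=2u^{3/2}$ gives
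$$\E\int_0^1|\{|X_\lambda|\geq2b\}|\,ds\leq g(0)\leq C_p(b^{-p}|x|_p^p)^{1+\theta}.$$
Let $p'=p(1+\theta/2)$. We integrate against $b^{p'-1}db$ and use that $|X_\lambda|_{p'}$ is nonincreasing in time. This yields $\E|X_\lambda(1)|_{p'}\leq C_p|x|_p$.

We iterate with the Markov property, in the spirit of \cite{DGP,GLP}. After a number $j=j(d,\alpha)$ of steps, $\E|X_\lambda(j)|_d\leq C|x|_1$. Use this on $[0,j]$ and on $[t-j,t]$, and use (\ref{decay}) in between. Then
\begin{equation}\label{Ld}
\E|X_\lambda(t)|_d\leq Ce^{-ct}|x|_1,\qquad t\geq2j.
\end{equation}

\noindent\emph{Extinction.} Let $f$ have mean zero and median $m$, and put $\Lambda(r)=|r|^{d-2}r$. Then $\Lambda(m)$ is a median of $\Lambda(f)$, and the Sobolev--Poincar\'e inequality gives
$$|f|_d^{d-1}\leq C|f-m|_d^{d-1}\leq C|\Lambda(f)-\Lambda(m)|_{d/(d-1)}\leq C\int|f|^{d-2}|\nabla f|\,d\xi.$$
Applying (\ref{ent}) to convex approximations of $|r|^d$, we obtain for all $s\leq s'$
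$$|X_\lambda(s')|_d^d+c\int_s^{s'}|X_\lambda|_d^{d-1}dr\leq|X_\lambda(s)|_d^d.$$
So, once it is finite, $|X_\lambda|_d$ decreases with speed at least $c/d$ until it vanishes. By (\ref{Ld}) and Markov's inequality, $X_\lambda$ vanishes on $[t+1,\infty)$ with probability at least $1-Ce^{-ct}|x|_1$. The paths that vanish on $[t+1,T]$ form a closed subset of $\mathcal X$. Letting $\lambda\to0$ and then $T\to\infty$ gives the same bound for $X$. The bound on $\E\tau_x$ follows by integration in $t$.
\end{proof}

\end{document}
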